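\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\tw}{\mathrm{tw}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Two Ramsey problems for sparse hypergraphs with two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Dob\'ak, R\"odl and Sales showed that, with at least four colors, the Ramsey number of a partial Steiner system can have the same tower height as that of a clique. We remove the restriction on the number of colors in every uniformity $k\ge5$. There is a partial Steiner system on $n$ vertices whose $q$-color Ramsey number is at least that of the clique on $\Omega(n)$ vertices, for every $q\ge2$. This is best possible up to the implied constant, although the growth of clique Ramsey numbers is unknown for two and three colors. For every $k\ge3$, we also find linear $k$-uniform hypergraphs whose two-color Ramsey number is at least a tower of height $k-1$, the largest height known for cliques. Finally, we show that the hypergraph analogue of a conjecture of Erd\H{o}s and Graham fails for two colors in every uniformity $k\ge4$.

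\medskip
\textbf{Keywords:} Hypergraph Ramsey number; Steiner system; Erd\H{o}s--Graham conjecture; stepping-up lemma
\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph ($k$-graph) $H$, let $r(H;q)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of an $N$-set contains a monochromatic copy of $H$. When $H$ is the complete $k$-graph on $n$ vertices we write $r_k(n;q)$. Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$.

Fix $k\ge3$. For fixed $q\ge4$, the upper bound of Erd\H{o}s and Rado \cite{ER} and the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{GRS}) give $r_k(n;q)=\tw_k(\Theta(n))$. For two colors, the bounds of Erd\H{o}s, Hajnal and Rado \cite{EHR,ER},
\begin{equation}\label{eq:EHR}
\tw_{k-1}(\Omega(n^2))\le r_k(n;2)\le \tw_k(O(n)),
\end{equation}
differ by one exponential. For three colors, Conlon, Fox and Sudakov \cite{CFS10} raised the lower bound to $\tw_{k-1}(n^{\Omega(\log n)})$, but the height is again undetermined.

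With four colors, hypergraphs much sparser than cliques can have Ramsey numbers of full tower height. This is known for hypergraphs with $O(n^2)$ edges \cite{BFS,CFS09} and for partial Steiner systems \cite{BDRS}. It also holds for the dependence on the maximum degree \cite{BHS}. Such results need not extend to fewer colors. Conlon, Fox and R\"odl \cite{CFR} found $3$-graphs whose Ramsey numbers are exponential for four colors and polynomial for two. In the bounded degree setting, two-color lower bounds of tower type were obtained by Fan and Lin \cite{FL}.

In this paper we compare sparse hypergraphs directly with cliques, so the gap in (\ref{eq:EHR}) does not enter. The coloring we use is that of Erd\H{o}s and Hajnal. We show that every vertex set either contains many $k$-sets whose colors are forced by local extrema, or contains a long sequence on which the color of a $k$-set depends on only three of its vertices. The possible outcomes are so few that one sparse random hypergraph can handle all of them. The idea of combining stepping-up with the Erd\H{o}s--Rado bound, in order to compare a construction with an unknown Ramsey number, was used by Conlon, Fox and Sudakov \cite{CFS12} for hypergraphs with a forbidden induced subhypergraph.

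\medskip\noindent
{\bf Organization.}
Section \ref{sec:basic} describes the coloring and proves the lemmas needed later. Section \ref{sec:steiner} treats Steiner systems. There we prove that for $k\ge5$ they match cliques for any number of colors (Theorem \ref{thm:steiner}), and that for $k\ge3$ even linear systems reach the tower height of the lower bound in (\ref{eq:EHR}) (Theorem \ref{thm:linear}). Section \ref{sec:size} treats hypergraphs with a given number of edges, and shows that for $k\ge4$ cliques do not have the largest two-color Ramsey number (Theorem \ref{thm:size}).

\section{Notation and basic properties}\label{sec:basic}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Implied constants depend only on $k$. For distinct nonnegative integers $a,b$, let $\delta(a,b)$ be the most significant position in which their binary expansions differ, with positions numbered from $0$. Two standard facts are the following (see \cite{GRS}).

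\begin{description}
\item[Property A:] If $a<b<c$, then $\delta(a,b)\ne\delta(b,c)$.
\item[Property B:] If $a<b<c$, then $\delta(a,c)=\max\{\delta(a,b),\delta(b,c)\}$.
\end{description}

Given $a_1<\dots<a_u$, write $\delta_i=\delta(a_i,a_{i+1})$. A quadruple $a_1<a_2<a_3<a_4$ is a \emph{valley} if $\delta_1>\delta_2<\delta_3$, and a \emph{peak} if $\delta_1<\delta_2>\delta_3$.

Let $q\ge2$, and let $\varphi$ color the triples of $V_3=\{0,\dots,M-1\}$ with colors from $[q]$. Put $\chi_3=\varphi$. For $u\ge4$, let $V_u=\{0,\dots,2^{|V_{u-1}|}-1\}$, and color $a_1<\dots<a_u$ in $V_u$ by
\[
\chi_u(a_1,\dots,a_u)=
\begin{cases}
\chi_{u-1}(\{\delta_1,\dots,\delta_{u-1}\})&\text{if $\delta_1,\dots,\delta_{u-1}$ is monotone,}\\
1&\text{if $\delta_1>\delta_2<\delta_3$,}\\
2&\text{otherwise.}
\end{cases}
\]
The first line makes sense by Property A. A $u$-set that begins with a valley has color $1$, and one that begins with a peak has color $2$. Note that $|V_k|=\tw_{k-2}(M)$.

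A sequence $x_1<\dots<x_r$ in $V_u$ is a \emph{comb} if there are $d_1,\dots,d_r\in V_{u-1}$ such that one of the following holds:
\begin{itemize}
\item $d_1>\dots>d_r$, and $\delta(x_i,x_j)=d_i$ for all $i<j$;
\item $d_1<\dots<d_r$, and $\delta(x_i,x_j)=d_j$ for all $i<j$.
\end{itemize}

\begin{lemma}\label{lem:tree}
There is an absolute constant $\gamma>0$ such that the following holds for all large $h$ and all integers $1\le b\le h$. If $u\ge4$ and $X\subseteq V_u$ has size $h$, then $X$ contains either a comb of length at least $h/(20b)$, or at least $\gamma h^3b$ valleys and at least $\gamma h^3b$ peaks.
\end{lemma}

\begin{pf}
Put $X_0=X$. As long as $|X_{i-1}|\ge2$, let $d_i$ be the most significant position that is not constant on $X_{i-1}$. It splits $X_{i-1}$ into two intervals. Call the larger one $X_i$ and the other one $B_i$, breaking ties arbitrarily. The process ends with a single point $z$.

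We call the sets $B_i$ \emph{branches}. They are intervals of $X$ that partition $X\setminus\{z\}$, and $d_1>d_2>\cdots$. For $x\in B_i$, we have
\begin{equation}\label{eq:branch}
\delta(x,y)<d_i\ \ (y\in B_i\setminus\{x\}),\qquad
\delta(x,y)=d_i\ \ (y\in X_i),\qquad
\delta(x,y)\ge d_i\ \ (y\in X\setminus B_i).
\end{equation}
Also $\delta(y,y')<d_i$ for distinct $y,y'\in X_i$.

Call a branch \emph{large} if it has more than $h/200$ points. Suppose there are three large branches $B<B'<B''$. By (\ref{eq:branch}), a point of $B$, two points of $B'$ and a point of $B''$ form a valley, while two points of $B$ and two points of $B'$ form a peak. This gives $\Omega(h^4)$ of each, which suffices since $b\le h$.

So assume that there are at most two large branches, and let $R$ be the number of points outside them. If $B_j$ is the last large branch, then $|B_j|\le|X_j|\le R$. If $B_i$ is an earlier one, then $|B_i|\le|X_i|\le|B_j|+R\le2R$. Hence $R\ge h/4$. Therefore the non-large branches on one side of $z$ contain at least $h/10$ points. We treat the left side, as the right side is its mirror image. The branches to the left of $z$ occur from left to right in order of their indices.

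If the left branches of size at most $b$ contain at least $h/20$ points, choose one point from each. By (\ref{eq:branch}), this is a comb of length at least $h/(20b)$.

Otherwise let $Y$ be the union of the non-large left branches of size greater than $b$. Then $|Y|\ge h/20$, so each of these branches has at most $|Y|/10$ points. Call such a branch \emph{inner} if at least $|Y|/4$ points of $Y$ lie on each side of it. The inner branches contain at least $(1-2(\frac14+\frac1{10}))|Y|=0.3|Y|$ points. So there are at least $|Y|b/8$ pairs $x<x'$ that lie in a common inner branch.

Fix such a pair, in $B_i$ say. Together with a point of $Y$ on each side of $B_i$, it forms a valley. Together with two points of $Y$ to the right of $B_i$, it forms a peak, because those two points belong to $X_i$. This gives $\Omega(h^3b)$ valleys and $\Omega(h^3b)$ peaks.
\end{pf}

We shall apply this lemma once in each uniformity from $k$ down to $4$. The next definition records what has been gained.

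\begin{definition}
Let $f:[n]\to V_k$ be injective, and let $3\le u\le k$. A \emph{$u$-chain of length $L$} for $f$ consists of distinct vertices $v_1,\dots,v_L\in[n]$, points $a_1<\dots<a_L$ of $V_u$, and an \emph{offset} $p\in\{0,\dots,k-u\}$, such that
\begin{equation}\label{eq:chain}
\chi_k(\{f(v_{i_1}),\dots,f(v_{i_k})\})=\chi_u(\{a_{i_{p+1}},\dots,a_{i_{p+u}}\})
\qquad\text{whenever } i_1<\dots<i_k.
\end{equation}
\end{definition}

Listing $[n]$ in increasing order of $f$ gives a $k$-chain of length $n$. Any subsequence of a chain is a chain. If (\ref{eq:chain}) holds with $a_1>\dots>a_L$, then we obtain a chain by reversing both sequences and replacing $p$ by $k-u-p$.

We next define a collection $\mathcal S_n$ of families of $k$-subsets of $[n]$. Take any sequence $v_1,\dots,v_L$ of distinct vertices, any $0\le p\le k-4$ and any $e_1,\dots,e_{L-1}\in[n]$. Write $e(i,j)=\max\{e_i,\dots,e_{j-1}\}$. We put into $\mathcal S_n$ the family of all $\{v_{i_1},\dots,v_{i_k}\}$ with $i_1<\dots<i_k$ and
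\[
e(i_{p+1},i_{p+2})>e(i_{p+2},i_{p+3})<e(i_{p+3},i_{p+4}),
\]
as well as the family obtained by reversing both inequalities. For large $n$,
\[
|\mathcal S_n|\le 2k\,n^{2n+1}\le n^{3n}.
\]
It is important that $\mathcal S_n$ does not depend on $M$, $q$, $\varphi$ or $f$.

\begin{lemma}\label{lem:step}
For each $k\ge4$ there is $\beta>0$ such that the following holds for all large $L$ and all integers $1\le b\le L/4$. Suppose that $f$ has a $u$-chain of length $L$, where $4\le u\le k$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] The map $f$ has a $(u-1)$-chain of length at least $L/(70b)$.
\item[\rm(ii)] There are $F_1,F_2\in\mathcal S_n$, each of size at least $\beta L^{k-1}b$, such that $\chi_k(f(A))=j$ for all $A\in F_j$ and $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $h=\lfloor L/3\rfloor$, and apply Lemma \ref{lem:tree} to $X=\{a_{h+1},\dots,a_{2h}\}$.

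Suppose that we find a comb $x_1<\dots<x_r$ with $r\ge h/(20b)\ge L/(70b)$. Restrict the chain to it. For $i_1<\dots<i_k$, the $\delta$-sequence of $x_{i_{p+1}},\dots,x_{i_{p+u}}$ is
\[
d_{i_{p+1}},\dots,d_{i_{p+u-1}}\qquad\text{or}\qquad d_{i_{p+2}},\dots,d_{i_{p+u}},
\]
according as the $d_i$ decrease or increase. In both cases it is monotone. By the definition of $\chi_u$, equation (\ref{eq:chain}) therefore holds with $u-1$ in place of $u$, with the points $d_i$, and with offset $p$ or $p+1$, respectively. After reversing in the first case, we obtain (i).

Otherwise $X$ contains at least $\gamma h^3b$ valleys and at least $\gamma h^3b$ peaks. Let $e_i$ be the rank of $\delta(a_i,a_{i+1})$ among the distinct values of this form. Let $F_1,F_2\in\mathcal S_n$ be the two families defined by $v_1,\dots,v_L$, $p$ and $e_1,\dots,e_{L-1}$. By Property B, the set $\{v_{i_1},\dots,v_{i_k}\}$ belongs to $F_1$ exactly when $a_{i_{p+1}},\dots,a_{i_{p+4}}$ is a valley, and to $F_2$ exactly when it is a peak. So the colors are as claimed, by (\ref{eq:chain}).

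Each valley or peak in $X$ can be extended by any $p$ indices from $[h]$ and any $k-4-p$ indices from $\{2h+1,\dots,3h\}$. Hence
\[
|F_j|\ge\gamma h^3b\binom hp\binom h{k-4-p}\ge\beta L^{k-1}b,
\]
and (ii) holds.
\end{pf}

A \emph{partial $(k,\ell)$-system} is a $k$-graph in which every $\ell$-set of vertices lies in at most one edge. In particular, every $k$-graph is a partial $(k,k)$-system. The next lemma is an instance of Krivelevich's deletion method \cite{Kr}, which uses the disjointness bound of Erd\H{o}s and Tetali \cite{ET}.

\begin{lemma}\label{lem:hit}
Let $2\le\ell\le k$, let $\varepsilon=2^{-k}/60$, let $n$ be large, and let $0<\rho\le\varepsilon n^{\ell-k}$. Suppose that $\mathcal F$ is a collection of at most $n^{4n}$ families of $k$-subsets of $[n]$, and that $\rho|F|\ge50n\log n$ for every $F\in\mathcal F$. Then there is a partial $(k,\ell)$-system $H$ on $[n]$ with at most $\rho n^k$ edges such that $|E(H)\cap F|\ge\rho|F|/4$ for every $F\in\mathcal F$.
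\end{lemma}

\begin{pf}
Let $G$ contain each $k$-set independently with probability $\rho$. A \emph{clash} is a pair of distinct $k$-sets with at least $\ell$ common vertices. Choose a maximal collection of clashes in $G$, no two of which share an edge, and delete all their edges. What remains is a partial $(k,\ell)$-system $H$.

Fix $F\in\mathcal F$, and put $\mu=\rho|F|$ and $s=\lceil\mu/8\rceil$. By Chernoff's inequality, $|E(G)\cap F|<\mu/2$ with probability at most $e^{-\mu/8}$. Each $k$-set clashes with at most $2^kn^{k-\ell}$ others. So the expected number of clashes in $G$ with a member in $F$ is at most $\nu=2^k\varepsilon\mu=\mu/60$. The probability that $G$ contains $s$ such clashes, no two sharing an edge, is at most
\[
\frac{\nu^s}{s!}\le\left(\frac{e\nu}{s}\right)^s\le\left(\frac{8e}{60}\right)^s\le e^{-\mu/8}.
\]
If neither bad event occurs, then $|E(H)\cap F|\ge\mu/2-2(s-1)\ge\mu/4$.

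The probability of a bad event for some $F$ is at most $2n^{4n}e^{-6n\log n}=o(1)$. By Markov's inequality, $G$ has at most $\rho n^k$ edges with probability at least $1/2$. The lemma follows.
\end{pf}

Our last lemma says that stepping up from triples loses only a constant factor in the order of the clique. We include the standard argument because we need a constant that does not depend on $q$.

\begin{lemma}\label{lem:compare}
For each $k\ge4$ there is an integer $K$ such that, for all $s\ge k$ and $q\ge2$,
\[
r_k(s;q)\le\tw_{k-2}\big(r_3(Ks;q)-1\big).
\]
\end{lemma}

\begin{pf}
Put $R=r_3(s;q)\ge4$ and $D=k+3$. We have $q\le R^3$, since otherwise the triples of an $R$-set could receive distinct colors. The Erd\H{o}s--Rado bound \cite{ER} implies that
\[
r_u(s;q)\le q^{\,r_{u-1}(s;q)^{u}}\qquad(4\le u\le k).
\]
Hence $r_u(s;q)\le z_u$, where $z_3=R$ and $z_u=2^{z_{u-1}^D}$. Since $z_{u-1}^D\ge2D$, we have $z_u^{2D}\le2^{z_{u-1}^{2D}}$. By induction,
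\begin{equation}\label{eq:ER}
r_k(s;q)\le\tw_{k-2}(R^{2D}).
\end{equation}

We claim that $r_3(2s;q)-1\ge(r_3(s;q)-1)^2$. Let $\psi$ color the triples of an ordered set $W$ with no monochromatic $s$-set, and order $W\times W$ lexicographically. Consider a triple $x<y<z$ with first coordinates $x_1\le y_1\le z_1$. If these are distinct, color the triple by $\psi$ applied to them. If they are all equal, color it by $\psi$ applied to the second coordinates. Use color $1$ if $x_1=y_1<z_1$, and color $2$ if $x_1<y_1=z_1$.

A monochromatic set meets fewer than $s$ fibers $\{w\}\times W$, each in fewer than $s$ points. It meets at most one fiber in two or more points, since otherwise both colors $1$ and $2$ appear. So it has fewer than $2s$ points, which proves the claim.

Let $K\ge4D$ be a power of $2$. Iterating the claim gives $r_3(Ks;q)-1\ge(R-1)^{4D}\ge R^{2D}$. Now apply (\ref{eq:ER}).
\end{pf}

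\section{Ramsey problem for Steiner systems}\label{sec:steiner}

\begin{definition}
Let $2\le\ell<k$. A \emph{Steiner system} $S(\ell,k,n)$ is a $k$-graph on $n$ vertices in which every $\ell$-set lies in exactly one edge. We call $n$ \emph{admissible} if $\binom{k-i}{\ell-i}$ divides $\binom{n-i}{\ell-i}$ for all $0\le i<\ell$.
\end{definition}

Partial $(k,\ell)$-systems with $\ell<k$ are also called partial Steiner systems, and partial $(k,2)$-systems are called \emph{linear}. The condition becomes stronger as $\ell$ decreases.

Basu, Dob\'ak, R\"odl and Sales \cite{BDRS} constructed partial $(k,k-1)$-systems whose Ramsey numbers with at least four colors have the same tower height as those of complete $k$-graphs. Their proof uses a four-color variant of the stepping-up lemma, and leaves the following question open.

\begin{problem}\label{prob:steiner}
Can the Ramsey number of a partial Steiner system grow as fast as that of a clique when there are only two or three colors?
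\end{problem}

For $k\ge5$ the answer is yes, and we may even require that any two edges share at most three vertices.

\begin{theorem}\label{thm:steiner}
For each $k\ge5$ there is $c>0$ such that, for all large $n$, some partial $(k,4)$-system $H$ on $n$ vertices satisfies
\[
r_k(\lfloor cn\rfloor;q)\le r(H;q)\le r_k(n;q)\qquad\text{for every }q\ge2.
\]
\end{theorem}

For $\ell\in\{2,3\}$, which includes all Steiner systems of uniformity $3$ or $4$, we do not obtain a comparison with the unknown function $r_k(n;2)$. Instead, we match the lower bound in (\ref{eq:EHR}) when $\ell=3$, and its tower height when $\ell=2$.

\begin{theorem}\label{thm:linear}
The following hold for fixed $k$ and all large $n$.
\begin{enumerate}
\item[\rm(a)] If $k\ge4$, some partial $(k,3)$-system $H$ on $n$ vertices has $r(H;2)\ge\tw_{k-1}(\Omega(n^2))$.
\item[\rm(b)] If $k\ge3$, some linear $k$-graph $H$ on $n$ vertices has $r(H;2)\ge\tw_{k-1}\big(n/(\log n)^{O(1)}\big)$.
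\end{enumerate}
\end{theorem}

Any improvement in the order of $n^2$ in (a), or in the height in (b), would improve the lower bound in (\ref{eq:EHR}).

The theorems also hold for full Steiner systems.

\begin{corollary}\label{cor:full}
Let $2\le\ell<k$. For every large admissible $n$, there is a Steiner system $S=S(\ell,k,n)$ such that
\begin{align*}
r(S;q)&\ge r_k(\Omega(n);q)\quad\text{for all }q\ge2&&\text{if }\ell\ge4,\\
r(S;2)&\ge\tw_{k-1}(\Omega(n^2))&&\text{if }\ell=3,\\
r(S;2)&\ge\tw_{k-1}\big(n/(\log n)^{O(1)}\big)&&\text{if }\ell=2.
\end{align*}
\end{corollary}

\begin{pf}
We use the following theorem of Keevash \cite{Ke}; see also Glock, K\"uhn, Lo and Osthus \cite{GKLO}. There is $\eta=\eta(k,\ell)>0$ such that a large $n$-vertex $\ell$-graph decomposes into complete $\ell$-graphs on $k$ vertices, provided that every $(\ell-1)$-set has degree at least $(1-\eta)n$, and that the degree of every $i$-set is divisible by $\binom{k-i}{\ell-i}$ for $0\le i<\ell$.

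Place a partial $(k,\ell)$-system $H$ from Theorem \ref{thm:steiner} or Theorem \ref{thm:linear} on $\lfloor\eta n/2\rfloor$ of the $n$ vertices. The $\ell$-sets not covered by $H$ form an $\ell$-graph that satisfies both hypotheses. So $H$ extends to a Steiner system $S$, and $r(S;q)\ge r(H;q)$.
\end{pf}

\subsection{Proof of Theorem \ref{thm:steiner}}

The upper bound is trivial. We prove the lower bound in a stronger form, which will be used again in Section \ref{sec:size}.

\begin{theorem}\label{thm:main}
For each $k\ge4$ there are $c>0$ and $C\ge1$ such that, for all large $n$, some partial $(k,4)$-system $H$ with $n$ vertices and at most $Cn^3\log n$ edges satisfies $r(H;q)\ge r_k(\lfloor cn\rfloor;q)$ for every $q\ge2$.
\end{theorem}

\begin{pf}
Put $\alpha=70^{3-k}$, $h=\lfloor\alpha n/3\rfloor$, $w=\lfloor h/6\rfloor$ and $I=\{h+1,\dots,2h\}$.

We first construct $H$. Let $v=(v_1,\dots,v_{3h})$ be a sequence of distinct vertices of $[n]$, let $0\le p\le k-3$, and let $T$ be a triple in $I$. Denote by $F(v,p,T)$ the family of all sets $\{v_i:i\in J\}$, where $J$ consists of $p$ indices from $[h]$, the triple $T$, and $k-3-p$ indices from $\{2h+1,\dots,3h\}$. This family has $\Omega(n^{k-3})$ members. For fixed $v$ and $p$, different triples give disjoint families.

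Let $\mathcal F$ consist of the following families:
\begin{enumerate}
\item[(I)] all members of $\mathcal S_n$ of size at least $\beta(\alpha n)^{k-1}$;
\item[(II)] all unions $F(v,p,T_1)\cup\dots\cup F(v,p,T_w)$, where $T_1,\dots,T_w$ are disjoint triples in $I$.
\end{enumerate}
Then $|\mathcal F|\le n^{3n}+kn^{3h+3w}\le n^{4n}$, and each member of $\mathcal F$ has size $\Omega(n^{k-2})$. Let $\rho=Cn^{3-k}\log n$. If $C$ is large enough, then $\rho|F|\ge50n\log n$ for all $F\in\mathcal F$. Also $\rho\le\varepsilon n^{4-k}$ for large $n$. By Lemma \ref{lem:hit}, there is a partial $(k,4)$-system $H$ with at most $Cn^3\log n$ edges that has an edge in every member of $\mathcal F$.

Now let $q\ge2$ and $t=\lfloor h/2\rfloor$. Take a $q$-coloring $\varphi$ of the triples of $M=r_3(t;q)-1$ points with no monochromatic $t$-set, and form $\chi_k$. Suppose that $f:[n]\to V_k$ embeds $H$ with all edges of one color $\kappa$.

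Starting from the $k$-chain of length $n$, apply Lemma \ref{lem:step} with $b=1$ for $u=k,k-1,\dots,4$. At each step the chain has length at least $\alpha n$. Outcome (ii) never occurs, because $F_1$ and $F_2$ would be of type (I), and $H$ would have edges of both colors $1$ and $2$. So we reach a $3$-chain of length at least $\alpha n$. Shorten it to length $3h$, and let $v$, $a_1<\dots<a_{3h}$ and $p$ be its data.

Call a triple $T\subseteq I$ \emph{missed} if $H$ has no edge in $F(v,p,T)$. Since $H$ meets every family of type (II), a maximal collection of disjoint missed triples has fewer than $w$ members. Removing their elements from $I$ leaves a set $I'$ with $|I'|\ge h-3w\ge t$ that contains no missed triple.

Let $T$ be a triple in $I'$, and choose an edge of $H$ in $F(v,p,T)$. Among the indices of this edge, $T$ occupies positions $p+1,p+2,p+3$. By (\ref{eq:chain}), $\varphi(\{a_i:i\in T\})=\kappa$. Thus $\{a_i:i\in I'\}$ is monochromatic under $\varphi$, a contradiction.

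We conclude, using Lemma \ref{lem:compare}, that
\[
r(H;q)>|V_k|=\tw_{k-2}\big(r_3(t;q)-1\big)\ge r_k(\lfloor t/K\rfloor;q).
\]
Since $t=\Omega(n)$, this proves the theorem.
\end{pf}

{\em Remark.} The proof of Lemma \ref{lem:hit} shows that the binomial random $k$-graph with edge probability at least $Cn^{3-k}\log n$ meets every member of $\mathcal F$ with high probability. So for $k\ge4$, its Ramsey number is with high probability at least $r_k(\lfloor cn\rfloor;q)$ for every $q\ge2$.

\subsection{Proof of Theorem \ref{thm:linear}}

Let $\ell=3$ in part (a) and $\ell=2$ in part (b), and put $\rho=\varepsilon n^{\ell-k}$. There are now too few edges to test all triples of a linear-sized part of a chain. We therefore choose $H$ first, and then choose $\varphi$ at random.

Set $L_k=n$. For $u=k,k-1,\dots,4$, define
\[
b_u=\begin{cases}1&\text{if }\ell=3,\\[2pt] \big\lceil(n/L_u)^{k-1}\log^2n\big\rceil&\text{if }\ell=2,\end{cases}
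\qquad\qquad
L_{u-1}=\left\lceil\frac{L_u}{70b_u}\right\rceil .
\]
If $\ell=3$, then every $L_u$ is $\Omega(n)$. If $\ell=2$, then by induction $b_u\le(\log n)^{O(1)}$ and $L_u\ge n/(\log n)^{O(1)}$. In both cases, for large $n$ and $4\le u\le k$,
\begin{equation}\label{eq:sizes}
b_u\le L_u/4\qquad\text{and}\qquad\rho\,\beta L_u^{k-1}b_u\ge50n\log n.
\end{equation}
Put $L=L_3$ and $Q=\frac\rho4\binom Lk$. Then $Q/L=\Omega(n^{\ell-k}L^{k-1})$, so
\begin{equation}\label{eq:Q}
Q/L=\Omega(n^2)\ \text{ if }\ell=3,\qquad\qquad Q/L\ge n/(\log n)^{O(1)}\ \text{ if }\ell=2.
\end{equation}

Let $\mathcal F$ consist of all $F\in\mathcal S_n$ with $\rho|F|\ge50n\log n$, together with the families $\binom Uk$ for all $L$-sets $U\subseteq[n]$. When $k=3$, only the latter are present. We have $|\mathcal F|\le n^{4n}$, and $\rho\binom Lk\ge50n\log n$ by (\ref{eq:Q}). So Lemma \ref{lem:hit} gives a partial $(k,\ell)$-system $H$ that meets every member of $\mathcal F$ and has at least $Q$ edges in every $L$-set. Fix this $H$.

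For a sequence $v=(v_1,\dots,v_L)$ of distinct vertices and $0\le p\le k-3$, define
\[
\mathcal T(v,p)=\big\{\{i_{p+1},i_{p+2},i_{p+3}\}:\ i_1<\dots<i_k,\ \{v_{i_1},\dots,v_{i_k}\}\in E(H)\big\}.
\]
Since $\ell\le3$, different edges give different triples. Hence $|\mathcal T(v,p)|\ge Q$.

Let $M=2^{\lfloor Q/(2L)\rfloor}$, and let $\varphi$ be a uniformly random $2$-coloring of the triples of $V_3=\{0,\dots,M-1\}$. Call a choice of $v$, $p$ and $a_1<\dots<a_L$ in $V_3$ \emph{bad} if the triples $\{a_i:i\in T\}$, for $T\in\mathcal T(v,p)$, all have the same color. The expected number of bad choices is at most
\[
n^L\cdot k\cdot M^L\cdot2^{1-Q}\le2k\cdot2^{L\log n-Q/2}<1,
\]
by (\ref{eq:Q}). Fix a coloring $\varphi$ with no bad choice, and form $\chi_k$.

Suppose that $f:[n]\to V_k$ is a monochromatic embedding of $H$. For $u=k,\dots,4$, apply Lemma \ref{lem:step} with $b=b_u$ to a $u$-chain of length $L_u$. By (\ref{eq:sizes}), the families in outcome (ii) would belong to $\mathcal F$, and $H$ would have edges of both colors. So outcome (i) holds, and we obtain a $(u-1)$-chain of length $L_{u-1}$. In the end we have a $3$-chain of length $L$. By (\ref{eq:chain}), its data form a bad choice, a contradiction. Therefore
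\[
r(H;2)>\tw_{k-2}(M)=\tw_{k-1}\big(\lfloor Q/(2L)\rfloor\big),
\]
and both parts follow from (\ref{eq:Q}).\hfill$\Box$

\section{Hypergraph Erd\H{o}s--Graham problem}\label{sec:size}

Erd\H{o}s and Graham \cite{EG} conjectured that, among graphs with $\binom s2$ edges and no isolated vertices, the clique $K_s$ has the largest two-color Ramsey number. In support of this, Sudakov \cite{Su} proved that every graph with $m$ edges and no isolated vertices has Ramsey number $2^{O(\sqrt m)}$.

For hypergraphs and four colors, the analogous statement is false. Conlon, Fox and Sudakov \cite{CFS09} found $3$-graphs with $m$ edges and four-color Ramsey number at least $\tw_3(\Omega(\sqrt m))$, while a clique with $m$ edges has only $O(m^{1/3})$ vertices. Brada\v{c}, Fox and Sudakov \cite{BFS} proved that, for fixed $k\ge3$ and $q\ge4$, the maximum is $\tw_k(\Theta(\sqrt m))$. These counterexamples rely on a lower bound of height $k$, which is not available for two or three colors.

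\begin{problem}
Among $k$-graphs with $\binom sk$ edges and no isolated vertices, does the clique have the largest two-color Ramsey number?
\end{problem}

The answer is no for every $k\ge4$.

\begin{theorem}\label{thm:size}
For each $k\ge4$ and all large $m$, there is a $k$-graph $H$ with $m$ edges and no isolated vertices such that
\[
r(H;q)\ge r_k\big(\Omega((m/\log m)^{1/3});q\big)\qquad\text{for every }q\ge2.
\]
In particular, if $m=\binom sk$ and $s$ is large, then $r(H;q)\ge r_k(s^{k/3-o(1)};q)>r_k(s;q)$.
\end{theorem}

\begin{pf}
Apply Theorem \ref{thm:main} with $n=\lfloor(m/(C\log m))^{1/3}\rfloor$. This gives a $k$-graph $H_0$ with at most $m$ edges and $r(H_0;q)\ge r_k(\lfloor cn\rfloor;q)$. Let $H_1$ be obtained by deleting its isolated vertices. Then $r(H_0;q)\le\max\{n,r(H_1;q)\}$, and $r(H_0;q)>n$ by (\ref{eq:EHR}). Hence $r(H_1;q)\ge r(H_0;q)$. Add disjoint edges to $H_1$ until there are exactly $m$. This does not decrease the Ramsey number, so the first assertion follows.

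For the second assertion, note that $k/3>1$ and that $r_k(s;q)$ is strictly increasing in $s$. Indeed, adding one vertex to a coloring increases the order of its largest monochromatic clique by at most one.
\end{pf}

The case $k=3$ of this problem remains open, as does the comparison with cliques in Theorem \ref{thm:steiner} for partial $(k,2)$- and $(k,3)$-systems.

\end{document}
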